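# What contexts can observe in attribute-based communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abd Alrahman, De Nicola and Loreti characterised weak bisimilarity in the calculus AbC by a barbed congruence with two strong features. Its reductions are indexed by predicates, and a new context may be applied after every step. We determine what happens when these features are removed.

The second feature is redundant: one fixed context, applied once, suffices. Both features can be removed in the strong case, and in the weak case for a large class of systems. For arbitrary systems the first feature is essential. Without it, bisimilarity, Honda–Yoshida congruence and Milner–Sangiorgi congruence are pairwise different. We characterise Milner–Sangiorgi congruence exactly by new labelled bisimulations, with no image-finiteness assumption.

## 1. Previous work and new results

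There are two standard contextual equivalences built from reductions and barbs. Milner and Sangiorgi [3] apply a context once, at the start. Honda and Yoshida [4] allow a new context after every step. Completeness of labelled bisimilarity is harder for the first, and is usually proved only for image-finite processes [5]. Fournet and Gonthier [6] removed this restriction for the asynchronous π-calculus with matching, where all three equivalences coincide. Hennessy and Rathke [7] gave barbed characterisations for the broadcast calculus CBS.

For AbC, the best result I know is the following.

> **Theorem** (Abd Alrahman, De Nicola, Loreti [1, Theorem 4.2]). Weak bisimilarity $\approx$ is the largest symmetric relation $\cong$ that preserves barbs, is closed under contexts, and is closed under a family of reductions indexed by predicates. The strong analogue also holds.

The authors point out that indexing reductions by predicates departs from the standard definitions. Their earlier paper [2] treats a different calculus, with name restriction and replication, which is not considered here.

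We prove four results, under the conventions on data stated in §2.

- **Theorem A.** The theorem of [1] remains true if closure under all contexts at every step is replaced by a single application of a single context. This context depends only on the attribute names and message lengths in use.
- **Theorem B.** With unindexed reductions, Milner–Sangiorgi congruence has an exact labelled characterisation on all systems. This holds whether the reductions are the silent steps or all broadcasts. In the latter case we also characterise Honda–Yoshida congruence.
- **Theorem C.** Silent reductions and contexts applied once characterise strong bisimilarity on all systems. They characterise weak bisimilarity whenever *one* of the two systems is divergence-free or uses finitely many predicates.
- **Theorem D.** In general the three weak equivalences are distinct, and no bounded number of observing components suffices.

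The idea of a universal context is from [6]. The new difficulty in AbC is that a context has finitely many receivers, while a predicate may address infinitely many. One case remains open: for Honda–Yoshida congruence with silent reductions, we have Theorems C and D but no labelled characterisation on all systems.

## 2. The calculus

We use the calculus of [1]:

$$C ::= \Gamma:_I P \mid C\|C \mid [C]^{\triangleleft f}\mid [C]^{\triangleright f},\qquad U::=[a:=E]U\mid P,$$

$$P ::= 0\mid \Pi(\tilde x).U\mid (\tilde E)@\Pi.U\mid \langle\Pi\rangle P\mid P+P\mid (P|P)\mid \mathit{Id}.$$

We call $C$ a *system* and $\Gamma:_IP$ a *leaf*. The leaf has *store* $\Gamma$ and *face* $\Gamma|I$, the restriction of the store to the finite interface $I$. A *message* $m=(\Delta,\tilde v)$ consists of an environment and a tuple of values. Its *arity* is the length of the tuple. A *mask* $f$ maps messages to closed predicates. We identify a closed predicate with the set of environments satisfying it.

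Write $m!X$ and $m?X$ for the output and input labels with message $m$ and predicate $X$. The rules of [1] are as follows.

- Executing $(\tilde E)@\Pi$ emits $m!X$. Here $m$ consists of the sender's face and the values of $\tilde E$, and $X$ is $\Pi$ with every $\mathtt{this}.a$ evaluated.
- On $m?X$, a leaf whose face lies in $X$, and which has an enabled input prefix accepting $m$, must execute such a prefix. Any other leaf performs $m?X$ as a self-loop.
- Updates are atomic with the preceding action. The guard $\langle\Pi\rangle$ tests the store.
- In $C\|D$, an output of one side synchronises with the corresponding input of the other. Inputs are taken by both sides.
- $[C]^{\triangleright f}$ turns an output $m!X$ into $m!(X\cap f(m))$, and $[C]^{\triangleleft f}$ passes an input $m?X$ to $C$ as $m?(X\cap f(m))$. Other transitions pass unchanged.

All labels $m!\emptyset$ count as $\tau$, and the prefix $\tau$ abbreviates $()@\mathsf{ff}$. We write $\Rightarrow$ for $(\xrightarrow{\tau})^*$. The relations $\sim$ and $\approx$ are ordinary strong and weak bisimilarity. Both are preserved by all contexts [1, Lemmas 4.2, 4.3 and their strong versions].

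### Conventions

The paper [1] leaves the data language unspecified. We assume the following throughout.

**(C1)** "Undefined" is treated as a value $\bot$, and environments equal $\bot$ at all but finitely many attributes. Operators are total. Recursion is guarded by prefixes. An input prefix accepts only messages of its own arity.

**(C2)** There are infinitely many attributes, but a system uses finitely many attributes and definitions. In particular, each mask is *over* some finite set $A$ of attributes: $f(\Delta,\tilde v)$ depends only on $(\Delta|A,\tilde v)$ and mentions only attributes in $A$. The completeness proof of [1] also uses finitely many occurring attributes and a fresh one.

**(C3)** The language is countable. It contains equality and a unary operator that enumerates the values without repetition, starting from $\bot$. We therefore identify the values with $\mathbb N$, $\bot$ with $0$, and the operator with $+1$. Any further operators and predicates are allowed.

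Theorem A needs some assumption like (C3). Without operators, a fixed context can originate only finitely many values, so it cannot distinguish $(x=v)(x).()@\mathsf{tt}.0$ from $0$ when $v$ is new.

### Basic facts

A system has *sort* $(A,N)$ if it uses only attributes in the finite set $A$ and prefixes of arity at most $N$. Transitions preserve sorts.

A *context* $K$ is a system with one hole in place of a leaf. Let $\mathrm{faces}(K)$ be the set of faces of its leaves. Let $g_K(m)$ be the intersection of the sets $f(m)$ over all operators $[\cdot]^{\triangleright f}$ enclosing the hole.

The following facts are immediate inductions on the rules.

**(F1)** Every system can perform every input. Its $m?X$-transitions depend on $X$ only through which faces of its leaves lie in $X$. If none does, the only such transition is a self-loop.

**(F2)** A system has finitely many output transitions, and finitely many transitions with any given input label.

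**(F3)** Suppose a system of sort $(A,N)$ emits $(\Delta,\tilde v)!X$. Then $\Delta=\Delta|A$, $|\tilde v|\le N$, and membership in $X$ depends only on the attributes in $A$.

On systems of this sort, inputs of arity greater than $N$ are self-loops. Any other input $(\Delta,\tilde v)?X$ has the same transitions as the *normal* input $(\Delta|A,\tilde v)?X'$, where $X'$ is obtained from $X$ by replacing the attributes outside $A$ by $0$.

**(F4)** Every output of $K[C]$ leads to some $K'[C']$, where $K'$ has the same number of leaves as $K$ and $g_{K'}=g_K$. There are two kinds.

- *Hole output.* Here $C\xrightarrow{m!X}C'$ and the resulting label is $m!(X\cap g_K(m))$. The set of possible $K'$ is nonempty and depends only on $K$, $m$ and $X\cap\mathrm{faces}(K)$. It is $\{K\}$ if this intersection is empty.
- *Context output.* A leaf of $K$ sends, and $C\xrightarrow{m?X}C'$ for some $m,X$. Whenever $D\xrightarrow{m?X}D'$, the system $K[D]$ has an output with the same label leading to $K'[D']$.

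### Contextual equivalences

A system has the *barb* $X\ne\emptyset$ if it has an output $m!X$. There are two natural unindexed reductions: $\to_\tau$ consists of the silent outputs, and $\to_o$ consists of all outputs. Throughout, $r\in\{\tau,o\}$.

A *barbed $r$-bisimulation* is a symmetric relation $\mathcal B$ such that, whenever $C\,\mathcal B\,D$:

- every barb of $C$ is a barb of some $D'$ with $D\to_r^*D'$;
- if $C\to_rC'$, then $D\to_r^*D'$ for some $D'$ with $C'\,\mathcal B\,D'$.

Let $\dot\approx_r$ be the largest one. *Honda–Yoshida congruence* $\cong_r^{HY}$ is the largest one that is closed under contexts. *Milner–Sangiorgi congruence* is defined by

$$C\cong^{MS}_rD\iff K[C]\mathrel{\dot\approx_r}K[D]\text{ for all contexts }K.$$

These are equivalence relations, and ${\cong^{HY}_r}\subseteq{\cong^{MS}_r}$. The strong version $\simeq^{MS}_\tau$ matches barbs immediately and matches each reduction by exactly one reduction.

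An *indexed bisimulation* is a symmetric relation in which a $\tau$-step is answered by $\Rightarrow$, and an output $m!X$ with $X\neq\emptyset$ is answered by $\Rightarrow\xrightarrow{m'!X}\Rightarrow$ for some $m'$, with related results. Such a relation automatically preserves barbs. Let $\dot\approx_{ix}$ be the largest one. The congruence $\cong$ of [1] is the largest indexed bisimulation closed under contexts.

## 3. Audience bisimulations and the theorems

A *mode* is a pair $(r,g)$, where $g$ is a mask. In this mode an output $m!X$ of $C$ is *permitted* if $r=o$ or $X\cap g(m)=\emptyset$. If $X\cap g(m)\neq\emptyset$, this set is a *signal* of $C$. Thus the permitted outputs and signals of $C$ are the $r$-reductions and barbs of $[C]^{\triangleright g}$.

An *audience* is a finite set $F$ of environments. The *$F$-view* is the transition system obtained by

- keeping all inputs;
- deleting the outputs that are not permitted;
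- relabelling each permitted output $m!X$ as $m!(X\cap F)$, which counts as $\tau$ when $X\cap F=\emptyset$.

Write $\Rightarrow_F$ for a finite sequence of silent steps of the $F$-view. In the modes $(o,g)$ and $(\tau,\mathsf{ff})$ all outputs are permitted, and we call the view *plain*. Write $\approx^F$ for weak bisimilarity in the plain $F$-view.

**Definition 1.** An *audience bisimulation* is a symmetric relation $R$ such that:

- $R$ is a weak bisimulation of the plain $F$-view for every audience $F$;
- if $C\,R\,D$ and $C\xrightarrow{m!X}$ with $X\neq\emptyset$, then $D\to_o^*\xrightarrow{m!X}$.

Let $\approx_{aud}$ be the largest one.

**Definition 2.** Let $k\ge1$. A *$k$-family* in mode $(r,g)$ is a family $(R_F)_{|F|\le k}$ of symmetric relations such that:

- **(V)** $R_F$ is a weak bisimulation of the $F$-view;
- **(S)** if $C\,R_F\,D$, every signal of $C$ is a signal of some $D'$ with $D\Rightarrow_\emptyset D'$;
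- **(M)** if $C\,R_F\,D$ and $|G|\le k$, then $D\Rightarrow_{F\cap G}D'$ for some $D'$ with $C\,R_G\,D'$.

Write $C\approx_k^{r,g}D$ if some $k$-family has $C\,R_F\,D$ for all $F$ with $|F|\le k$.

Clause (M) says that, while the audience changes, a system may make moves that the remaining members do not hear.

**Theorem A.** For every sort there is a context $\mathcal U$ with one leaf such that, for all $C,D$ of that sort,

$$C\approx D\iff \mathcal U[C]\mathrel{\dot\approx_{ix}}\mathcal U[D].$$

This strengthens the completeness theorem of [1], since $C\cong D$ implies the right-hand side.

**Theorem B.** On all systems,

$$\cong^{MS}_r\;=\;\bigcap_{k,g}\approx_k^{r,g}\quad(r=\tau,o),\qquad\qquad \cong_o^{HY}\;=\;\approx_{aud}.$$

Call $D$ *$\tau$-finite* if every system reachable from $D$ has finitely many $\Rightarrow$-successors. By (F2) and König's lemma, this includes every system that cannot reach an infinite $\tau$-run. Call $D$ *predicate-finite* if only finitely many sets $X$ occur in outputs of systems reachable from $D$. Such systems need not be image-finite. Call $D$ *tame* if it has either property.

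**Theorem C.**

1. On all systems, ${\sim}={\simeq^{MS}_\tau}$.
2. If $C$ or $D$ is tame, then for $r=\tau,o$,
$$C\approx D\iff C\cong_r^{HY}D\iff C\cong_r^{MS}D.$$

**Theorem D.** For $r=\tau,o$,

$${\approx}\;\subsetneq\;{\cong^{HY}_r}\;\subsetneq\;{\cong^{MS}_r}.$$

Moreover, there is a sort such that, for every $\ell$, the contexts with at most $\ell$ leaves do not determine $\cong_r^{MS}$ on that sort.

## 4. Proof of Theorem A

Fix a sort $(A,N)$ and fresh attributes $y_1,\dots,y_N,c,z,d$. Let $\Pi_0,\Pi_1,\dots$ enumerate the closed predicates over $A$. Let $\#$ injectively number the messages whose environment vanishes outside $A\cup\{c,z\}$. Define two masks:

$$h(\Delta,\tilde v)=\begin{cases}\mathsf{tt}&\text{if }|\tilde v|=N+1,\\ \Pi_{\Delta(c)}&\text{otherwise,}\end{cases}\qquad \mathit{tag}(\Delta,\tilde v)=\big(d=\#(\Delta|(A\cup\{c,z\}),\tilde v)\big).$$

The first case of $h$ is needed only in §6. Since $d$ is fresh, we have:

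**(T)** If $X\ne\emptyset$ depends only on $A$, and $m$ is in the domain of $\#$, then $X\cap \mathit{tag}(m)$ is nonempty and determines both $m$ and $X$.

Let $q$ range over $A\cup\{y_1,\dots,y_N,c\}$, and put

$$S_0\triangleq\sum_q\big(\tau.[q:=q+1]S_0+\tau.[q:=0]S_0\big)+\sum_{n=0}^N(y_1,\dots,y_n)@\mathsf{tt}.S_0 .$$

For a store $\sigma$ with $\sigma(z)=1$, let

$$\mathcal U_\sigma=\big[\;\bullet\;\big\|\;[\sigma:_{A\cup\{c,z\}}S_0]^{\triangleright h}\;\big]^{\triangleright \mathit{tag}}.$$

Take $\mathcal U$ to be any one of these contexts. If $C\approx D$, then $\mathcal U[C]\approx\mathcal U[D]$, which gives one direction.

For the converse, relate $C$ and $D$ of sort $(A,N)$ when $\mathcal U_\sigma[C]\mathrel{\dot\approx_{ix}}\mathcal U_{\sigma'}[D]$ for some $\sigma,\sigma'$. We show that this is a weak bisimulation.

A silent step of $\mathcal U_\sigma[C]$ either is a $\tau$-step of $C$ or leaves $C$ unchanged. A non-silent output comes either from an output $m!X$ of $C$, or from a send of $S_0$ that $C$ takes as an input $m?X$. By (T), its predicate determines $m$ and $X$. The value of $z$ in $m$ then tells which of the two cases occurred.

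Hence every $\tau$-step or output of $C$ is answered by the same weak move of $D$, with related results. For inputs, by (F1) and (F3) it suffices to consider a normal input $C\xrightarrow{m?X}C'$ with $X\ne\emptyset$. The leaf $S_0$ silently loads $m$ and an index of $X$, and then sends. The answer to this sequence projects to $D\Rightarrow\xrightarrow{m?X}\Rightarrow D'$, with $C'$ related to $D'$. ∎

## 5. Soundness of audience bisimulations

**Lemma 1.**

1. If $C\approx_k^{r,g}D$, then $K[C]\mathrel{\dot\approx_r}K[D]$ for every context $K$ with $g_K=g$ and at most $k/2$ leaves.
2. Suppose the constant family $R_F=R$ is a $k$-family in mode $(r,g)$ for all $k$ and $g$. Then $R\subseteq{\cong_r^{HY}}$.

In particular, ${\approx}\subseteq{\cong^{HY}_r}$ and ${\approx_{aud}}\subseteq{\cong_o^{HY}}$.

*Proof.* Given a $k$-family in mode $(r,g)$, let $\mathcal B$ consist of the pairs $(K[C],K[D])$ where $K$ is as in part 1 and $C\,R_F\,D$ for some $F\supseteq\mathrm{faces}(K)$. We show that $\mathcal B$ is a barbed $r$-bisimulation. By (F4),

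$$E\Rightarrow_HE'\ \text{ and }\ H\supseteq\mathrm{faces}(K)\quad\text{imply}\quad K[E]\to_r^*K[E'].\tag{1}$$

Suppose $K[C]\to_rK'[C']$. Put $G=\mathrm{faces}(K)\cup\mathrm{faces}(K')$, so that $|G|\le k$. By (M) and (1), $K[D]\to_r^*K[D_1]$ with $C\,R_G\,D_1$. Now apply (V).

- A hole output $m!X$ with $X\cap G=\emptyset$ has $K'=K$. It is answered by $D_1\Rightarrow_GD'$.
- A hole output with $X\cap G\neq\emptyset$ is answered by $D_1\Rightarrow_G\xrightarrow{m!Y}\Rightarrow_GD'$, where $m!Y$ is permitted and $Y\cap G=X\cap G$. By (F4), the middle step can take $K$ to $K'$.
- A context output, taken by $C$ as $m?X$, is answered by $D_1\Rightarrow_G\xrightarrow{m?X}\Rightarrow_GD'$. Again the middle step can take $K$ to $K'$.

In each case, (1) for $K$ and $K'$ gives $K[D]\to_r^*K'[D']$. Also $C'\,R_G\,D'$ and $G\supseteq\mathrm{faces}(K')$, so the resulting pair is in $\mathcal B$.

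A barb of $K[C]$ caused by a context output is a barb of $K[D]$, by (F1) and (F4). A barb caused by a hole output is a signal of $C$. By (S), $D$ reaches this signal through permitted outputs, and these lift to reductions of $K[D]$ by (F4). This proves part 1.

For part 2, the union of the relations $\mathcal B$ over all $k,g$ is $\{(K[C],K[D]):C\,R\,D,\ K\text{ any context}\}$. It is a barbed $r$-bisimulation closed under contexts.

For the last assertion, a constant family satisfies (M) with $D'=D$. Clauses (V) and (S) follow directly from the definitions of $\approx$ and $\approx_{aud}$. ∎

## 6. A universal observer for unindexed reductions

With unindexed reductions, an observer must learn about outputs by receiving them. This creates a problem. One output heard by two receivers might be answered by two outputs, each heard by one receiver. Such splitting is indeed allowed in the semantics of wireless networks of Cerone and Hennessy [8].

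We detect splitting by using atomic updates. For each ordered pair $(\Delta,\Delta')$ of audience members there is a listener that changes its face from $\Delta$ to $\Delta'$ when it receives. If an output is split, some listener receives twice.

### Construction

Fix a mode $(r,g)$, a number $k\ge1$, and a sort $(A,N)$ such that $g$ is over $A$. All systems placed in the hole in this section have this sort.

Let $B$ consist of $A$ and the fresh attributes

$$a',\ \hat a\ \ (a\in A),\qquad y_1,\dots,y_N,\ \mathit{len},\ c,\qquad z,\ \mathit{id},\ t,\ \mathit{last}.$$

The *registers* are the members of $B$ other than $z,\mathit{id},t,\mathit{last}$. Use the abbreviations

$$\begin{aligned}
\mathit{tick}(e)&=[\mathit{last}:=e][t:=t+1],\\
\mathit{jump}&=\text{the sequence of updates }[a:=a'],\ a\in A,\\
\mathit{show}&=(0,\dots,0)@\textstyle\bigwedge_{b\in B}(b=\mathtt{this}.b)\quad\text{with }N+1\text{ zeros},\\
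\mathit{prog}(P)&=\textstyle\sum_{q\text{ a register}}\big(\tau.[q:=q+1]\,\mathit{tick}(0)\,P+\tau.[q:=0]\,\mathit{tick}(0)\,P\big),\\
\Theta_n&=(\mathtt{this}.\mathit{len}=n)\wedge\textstyle\bigwedge_{a\in A}(a=\mathtt{this}.\hat a)\wedge\bigwedge_{i\le n}(x_i=\mathtt{this}.y_i).
\end{aligned}$$

The predicate $\Theta_n$ tests whether the incoming message is the *expected message*, which is stored in the registers $\mathit{len},\hat a,y_i$. Define

$$\begin{aligned}
S\triangleq{}& \mathit{show}.S+\langle \mathit{last}\ne N+2\rangle\Big(\mathit{prog}(S)+\tau.\mathit{tick}(N+2)\,S\\
&\qquad\qquad+\sum_{n=0}^N(y_1,\dots,y_n)@\mathsf{tt}.\mathit{tick}(n+1)\,S\Big),\\
L\triangleq{}& \mathit{show}.L+\mathit{prog}(L)+\sum_{n=0}^N(z=0\wedge\Theta_n)(x_1,\dots,x_n).\mathit{jump}\ \mathit{tick}(1)\,L\\
&\qquad\qquad+\sum_{n=0}^N(z=0\wedge\neg\Theta_n)(x_1,\dots,x_n).\mathit{jump}\ \mathit{tick}(2)\,L .
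\end{aligned}$$

The observer has one *speaker*, which runs $S$ with interface $A\cup\{c,z\}$ and $z=1$. It has $k^2$ *listeners* $L_{ij}$, for $1\le i,j\le k$, which run $L$ with interface $A$. The leaves have distinct values of $\mathit{id}$. A listener's *next face* is the environment stored in its registers $a'$.

A *state* $s$ lists the stores of these leaves, all vanishing outside $B$. With $h$ as in §4, put

$$K_s=\Big[\;\bullet\;\Big\|\;[\text{speaker}]^{\triangleright h}\;\Big\|\;\prod_{i,j}L_{ij}\Big]^{\triangleright g'},$$

$$g'(\Delta,\tilde v)=\begin{cases}\mathsf{tt}&\text{if }|\tilde v|=N+1,\\ \mathsf{ff}&\text{if }|\tilde v|\neq N+1\text{ and }\Delta(z)\neq0,\\ g(\Delta,\tilde v)&\text{otherwise.}\end{cases}$$

No leaf receives messages of arity $N+1$, and listeners ignore the speaker because of the test $z=0$. So the $r$-reductions of $K_s[C]$ are exactly the following.

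1. A permitted output $m!X$ of $C$. Exactly the listeners whose faces lie in $X$ receive it. They jump and tick, setting $\mathit{last}=1$ if $m$ was expected and $\mathit{last}=2$ otherwise.
2. A *programming step* of one leaf, setting $\mathit{last}=0$, or the *halting step* of the speaker, setting $\mathit{last}=N+2$. Nothing else changes.
3. A *send* of arity $n$ by the speaker, setting $\mathit{last}=n+1$. The hole takes the corresponding input, with predicate $\Pi_c$. The listeners do not change.
4. Only when $r=o$: a $\mathit{show}$ step, which changes nothing.

The barbs of $K_s[C]$ are the signals of $C$ and the *displays* $\{\Delta:\Delta|B=\sigma\}$, one for each store $\sigma$ in $s$. A display constrains $\mathit{id}$, whereas a signal depends only on $A$. Thus no display is a signal, and a display determines both its leaf and that leaf's store.

### Analysis

Let $\mathcal B$ be any barbed $r$-bisimulation.

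**Lemma 2.** If $K_s[C]\,\mathcal B\,K_{s'}[D]$, then $s=s'$.

*Proof.* Fix a leaf, with store $\sigma$ in $s$ and $\sigma'$ in $s'$. The right-hand side can reach the display of $\sigma$, so this leaf can evolve from $\sigma'$ to $\sigma$. By symmetry it can evolve from $\sigma$ to $\sigma'$. Every change of store increases $t$, so $\sigma=\sigma'$. ∎

Write $C\,\mathcal B_s\,D$ for $K_s[C]\,\mathcal B\,K_s[D]$. For such a pair, Lemma 2 shows that a reduction $K_s[C]\to_rK_{s'}[C']$ has an answer $K_s[D]\to_r^*K_{s'}[D']$ with $C'\,\mathcal B_{s'}\,D'$. Consequently:

**(L)** In the answer, each leaf ticks exactly as often as in the challenge, that is, once or not at all. If it ticks, it records the same value of $\mathit{last}$.

An *anchor* for $\Delta$ is a diagonal listener $L_{ii}$ whose face and next face both equal $\Delta|A$. A state *watches* $F$ if it has an anchor for every member of $F$. It is *live* if the speaker has not halted. By (F3), an anchor for $\Delta$ receives a hole output $m!X$ exactly when $\Delta\in X$. It remains an anchor afterwards.

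**Lemma 3.** Suppose $C\,\mathcal B_s\,D$, where $s$ is live and watches $F$, and $|F|\le k$.

(a) If a programming or halting step takes $s$ to a state $s'$ watching $F$, then $D\Rightarrow_FD'$ with $C\,\mathcal B_{s'}\,D'$.

(b) Every move of the $F$-view from $C$ to $C'$ is answered by the same weak move of the $F$-view from $D$ to some $D'$. Here $C'\,\mathcal B_{s'}\,D'$ for a live state $s'$ watching $F$.

(c) Every signal of $C$ is a signal of some $D'$ with $D\Rightarrow_\emptyset D'$.

(d) If $|G|\le k$, then $D\Rightarrow_{F\cap G}D'$ with $C\,\mathcal B_{s'}\,D'$ for a live state $s'$ watching $G$.

*Proof.* **(a)** By (L), the answer contains no reception and no send. Throughout the answer the observer is in state $s$ or $s'$, and both watch $F$. Hence the predicate of every hole output in the answer is disjoint from $F$.

**(b)** There are three cases.

*Inputs.* By (F3) we may assume that the input $m?X$ is normal. Program the speaker with $m$ and an index of $X$. By (a), this is answered by $D\Rightarrow_FD_1$.

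Now let the speaker send, taking $C$ to $C'$. By (L), in the answer the speaker performs exactly one send, of the same arity and from the same store, and no listener receives. Thus $D_1\Rightarrow_F\xrightarrow{m?X}\Rightarrow_FD'$.

*Permitted outputs $m!X$ with $X\cap F=\emptyset$.* Play this output. Neither the speaker nor any anchor for a member of $F$ ticks. By (L) the same holds in the answer, so $D\Rightarrow_FD'$.

*Permitted outputs $m!X$ with $X\cap F\neq\emptyset$.* Choose anchors $L_{ii}$, $i\in J$, whose faces $\Delta_i$ list the set $\{\Delta|A:\Delta\in F\}$. Program these anchors to expect $m$. For distinct $i,j\in J$, program $L_{ij}$ with face $\Delta_i$ and next face $\Delta_j$. All intermediate states watch $F$, so by (a) this is answered by $D\Rightarrow_FD_1$.

Now play $m!X$. By (L), the answer has these properties:

- the speaker does not send;
- for $i,j\in J$, the listener $L_{ij}$ performs no programming step, receives exactly once if $\Delta_i\in X$, and does not receive otherwise;
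- a chosen anchor that receives gets its expected message $m$.

Some chosen anchor receives, so the answer contains a hole output whose predicate meets $F$. Let $m'!Y$ be the first one, and choose $i\in J$ with $\Delta_i\in Y$. Before this output, none of the listeners indexed by $J\times J$ has changed. So every $L_{ij}$ with $j\in J$ receives it and jumps to face $\Delta_j$.

If the predicate of a later hole output contained some $\Delta_j$, then $L_{ij}$ would tick a second time. Therefore $m'!Y$ is the only hole output in the answer that meets $F$. The anchors now show that $Y\cap F=X\cap F$ and $m'=m$. Hence $D_1\Rightarrow_F\xrightarrow{m!Y}\Rightarrow_FD'$, with $m!Y$ permitted.

In all three cases the final state is live and watches $F$.

**(c)** Halt the speaker. By (a), $D\Rightarrow_FD_1$ with $C\,\mathcal B_{s'}\,D_1$. A signal of $C$ is a barb of $K_{s'}[C]$, so $K_{s'}[D_1]$ reduces to a system with this barb. The speaker can no longer send, so the hole changes only by permitted outputs. The barb is not a display, so it is a signal of the system then in the hole.

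**(d)** Keep one anchor for each distinct $\Delta|A$ with $\Delta\in F\cap G$. Reprogram the other diagonal listeners to provide the anchors still needed for $G$. There are enough of them because $|G|\le k$. All intermediate states watch $F\cap G$, so (a) applies to each step with this audience. ∎

## 7. Proof of Theorem B

**Milner–Sangiorgi congruence.** Lemma 1(1) gives $\bigcap_{k,g}\approx_k^{r,g}\ \subseteq\ \cong_r^{MS}$.

Conversely, let $C\cong_r^{MS}D$ and fix $k$ and $g$. Choose a common sort $(A,N)$ with $g$ over $A$. Apply §6 with $\mathcal B={\dot\approx_r}$, and put

$$R_F=\bigcup\{\mathcal B_s: s\text{ is live and watches }F\}.\tag{2}$$

Parts (b), (c) and (d) of Lemma 3 are clauses (V), (S) and (M), so this is a $k$-family. Every $F$ with $|F|\le k$ is watched by some live state $s$, and $K_s[C]\mathrel{\dot\approx_r}K_s[D]$ by hypothesis. Hence $C\approx_k^{r,g}D$.

Taking $g=\mathsf{ff}$, we record for later use:

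$$C\cong_r^{MS}D\ \Longrightarrow\ C\approx^FD\text{ for every audience }F.\tag{3}$$

**Honda–Yoshida congruence.** By Lemma 1 it remains to show that $\cong_o^{HY}$ is an audience bisimulation. Let $C\cong_o^{HY}D$, both of sort $(A,N)$. The second clause of Definition 1 follows from (T), by applying the context $[\bullet]^{\triangleright \mathit{tag}}$.

For the first clause, fix $F$. Use §6 in mode $(o,\mathsf{tt})$, with $k\ge|F|$ and $\mathcal B={\cong_o^{HY}}$. By closure under contexts, $C\,\mathcal B_s\,D$ for a live state $s$ watching $F$.

Consider a move of the plain $F$-view from $C$ to $C'$. Apply Lemma 3(b), and then halt the speaker using Lemma 3(a). This gives a matching weak move from $D$ to some $D'$ with

$$K_{s'}[C']\cong_o^{HY}K_{s'}[D'],$$

where the speaker in $s'$ has halted.

It remains to remove the observer. Let the mask $e$ be $\mathsf{ff}$ on messages of arity $N+1$ and $\mathsf{tt}$ on all others. Consider the pairs $([K_u[E]]^{\triangleright e},E)$, where $E$ has sort $(A,N)$ and the speaker in $u$ has halted. Inputs reach $E$ unchanged, and outputs of $E$ leave the context unchanged. Every output of the observer is now silent and leaves $E$ unchanged. So these pairs and their converses form a weak bisimulation. Therefore

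$$C'\approx[K_{s'}[C']]^{\triangleright e}\cong_o^{HY}[K_{s'}[D']]^{\triangleright e}\approx D'.$$

Since ${\approx}\subseteq{\cong_o^{HY}}$, we conclude that $C'\cong_o^{HY}D'$. ∎

## 8. Proof of Theorem C

An audience $F$ *separates* a family $\mathcal X$ of sets if distinct members of $\mathcal X$ have distinct intersections with $F$. Every finite family is separated by some audience.

If $F\subseteq G$, the plain $F$-view is a relabelling of the plain $G$-view that fixes $\tau$. Hence bisimilarity in the $G$-view, weak or strong, implies the same in the $F$-view. We call this *monotonicity*. The finiteness arguments below adapt the classical one of Hennessy and Milner [9].

**Part 2.** We know that ${\approx}\subseteq{\cong_r^{HY}}\subseteq{\cong_r^{MS}}$. By (3), it suffices to prove that if $D$ is tame and $C\approx^FD$ for all $F$, then $C\approx D$.

*Predicate-finite $D$.* Let $\mathcal X$ consist of $\emptyset$ and all output predicates of systems reachable from $D$. Suppose a system reachable from $C$ emits a predicate $X\neq\emptyset$, and choose $F$ separating $\mathcal X\cup\{X\}$. Then $X\cap F\neq\emptyset$. Since $C\approx^FD$, we have $X\cap F=Y\cap F$ for some $Y\in\mathcal X$, so $X=Y$.

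Thus $C$ also uses only predicates in $\mathcal X$. For $F$ separating $\mathcal X$, the plain $F$-view is an injective relabelling on all systems reachable from $C$ or $D$. Hence $C\approx D$.

*$\tau$-finite $D$.* Let

$$R=\{(C,D):D\text{ is }\tau\text{-finite and }C\approx^FD\text{ for all }F\}.$$

Fix $(C,D)\in R$ and a label $\lambda$. Let $W$ be the set of systems reachable from $D$ by $\Rightarrow$ or by $\Rightarrow\xrightarrow{\lambda}\Rightarrow$. This set is finite by (F2) and $\tau$-finiteness, and it is closed under $\tau$-steps.

Let $\mathcal X$ consist of $\emptyset$, the predicate of $\lambda$, and the output predicates of members of $W$. Using monotonicity, choose $F$ so large that it separates $\mathcal X$ and

$$\text{for }E,E'\in W:\qquad E\approx^FE'\ \Longrightarrow\ E\approx^GE'\text{ for all }G.\tag{4}$$

Suppose $C\xrightarrow{\lambda}C'$. For each $G\supseteq F$, the system $D$ answers this move in the plain $G$-view. Since $G$ separates $\mathcal X$, the silent steps of the answer are genuine $\tau$-steps, and its visible step, if any, has label $\lambda$. So the answer is a genuine weak $\lambda$-move, ending in $W$.

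Some weak $\lambda$-successor $D'$ of $D$ satisfies $C'\approx^GD'$ for all $G$. Otherwise, choose a failing audience for each of the finitely many successors; the union of these audiences with $F$ would admit no answer. Thus $C'\,R\,D'$. Since the pair and the label were arbitrary, $R$ is a weak simulation.

Now suppose $D\xrightarrow{\lambda}D'$, so that $D'\in W$. Because $R$ is a weak simulation, every system reachable from $C$ by $\Rightarrow$ or $\Rightarrow\xrightarrow{\lambda}\Rightarrow$ is $R$-related to a member of $W$. As $W$ is closed under $\tau$-steps, the output predicates of every such system lie in $\mathcal X$.

By separation again, the answer of $C$ in the plain $F$-view is a genuine weak $\lambda$-move. It ends in some $C'\approx^FD'$. Choose $E\in W$ with $C'\,R\,E$. Then $E\approx^FD'$, and (4) gives $C'\,R\,D'$. So $R\cup R^{-1}$ is a weak bisimulation.

**Part 1.** Since $\sim$ is preserved by contexts, ${\sim}\subseteq{\simeq_\tau^{MS}}$.

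Conversely, let $C\simeq_\tau^{MS}D$. Apply §6 in mode $(\tau,\mathsf{ff})$, taking $\mathcal B$ to be strong barbed bisimilarity. Each answer in the proof of Lemma 3 can now be chosen to be a single reduction, and $\mathit{show}$ is not a reduction.

By (L), a programming step is answered by a programming step, a send by the same send, and a hole output by one hole output. So the relation (2) is a *strong* bisimulation of the plain $F$-view. As $k$ was arbitrary, $C$ and $D$ are strongly bisimilar in every plain view.

Finally, the relation "strongly bisimilar in every plain view" is a strong bisimulation. Given such a pair and $C\xrightarrow{\lambda}C'$, choose $F$ separating $\emptyset$, the predicate of $\lambda$, and the output predicates of $D$. For every $G\supseteq F$, the answer in the $G$-view is a genuine $\lambda$-step. There are finitely many such steps by (F2), so by monotonicity one of them works for all $G$. ∎

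## 9. Proof of Theorem D

All examples are single leaves with empty interface and no input prefixes, so their inputs are self-loops. Write $!\Pi$ for $()@\Pi$, and let $m_0$ be the message it sends. Put $Q=(0)@\mathsf{tt}.0$, which sends a different message. The letters $p,q,i,j,n$ denote attributes, and we also use $i,j,n$ for their values.

Let $\mathcal I$ consist of the identity relation on such leaves, together with all pairs of such leaves that both run $0$ or both run $Q$.

**Criterion.** Let $R$ be a symmetric relation on such leaves. Suppose that whenever $C\,R\,D$:

- $C$ and $D$ have the same output labels;
- if $C\xrightarrow{m!X}C'$ and $|F|\le k$, then $D\Rightarrow\xrightarrow{m!Y}D'$ with $Y\subseteq X$, $Y\cap F=X\cap F$ and $C'\,R\,D'$.

Then the constant family $R$ is a $k$-family in every mode. Indeed, since $Y\subseteq X$, the answer is permitted whenever the challenge is, which gives (V). The first condition gives (S), and (M) is trivial.

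### Bisimilarity is strictly finer than $\cong_r^{HY}$

Let

$$V\triangleq\tau.[i:=i+1]V\;+\;!(p\ne\mathtt{this}.i).0\;+\;!\mathsf{tt}.Q .$$

Let $D_1$ run $V$ and let $C_1$ run $V+{!\mathsf{tt}}.0$, both with $i=0$.

The system $C_1$ can emit $m_0!\mathsf{tt}$ and stop. Every weak move of $D_1$ with this label ends in $Q$. So $C_1\not\approx D_1$.

On the other hand, $\mathcal I\cup\{(C_1,D_1),(D_1,C_1)\}$ satisfies the criterion for every $k$. Only the extra output of $C_1$ needs attention. Given $F$, the system $D_1$ counts up to a value $i\notin\{\Delta(p):\Delta\in F\}$, emits on the predicate $p\ne i$, and stops. This predicate contains $F$. By Lemma 1(2), $C_1\cong_r^{HY}D_1$ for both values of $r$.

### No bounded number of leaves suffices

Let

$$\begin{aligned}
Z\triangleq{}&\tau.[i:=i+1][j:=j+1]Z\;+\;\tau.[j:=j+1]Z\;+\;\tau.[i:=0][j:=1]Z\\
&+\;!(q=\mathtt{this}.j\wedge p\ne\mathtt{this}.i).0\;+\;!(q=\mathtt{this}.j).Q\\
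&+\;\langle j\ne n\rangle\,!(q=\mathtt{this}.j).0 .
\end{aligned}$$

Write $Z_n^{ij}$ for the leaf running $Z$ with the indicated values, where $0\le i<j$. For fixed $n$, these leaves are mutually reachable by $\tau$-steps. They are therefore weakly bisimilar, and we write $Z_n$ for any of them. The guard $j\ne n$ always holds when $n=0$.

**Claim 1.** If $n=k+1$, the symmetric closure $R^k$ of $\mathcal I\cup\{(Z_0^{ij},Z_n^{ij}):0\le i<j\}$ satisfies the criterion for $k$.

The output labels agree, because of the summand leading to $Q$. The only move without an immediate counterpart occurs when $j=n$: the system $Z_0^{in}$ emits on $q=n$ and stops.

Given $|F|\le k<n$, choose $i'<n$ outside $\{\Delta(p):\Delta\in F\}$. Then $Z_n^{in}\Rightarrow Z_n^{i'n}$, which emits on $q=n\wedge p\ne i'$ and stops. This predicate is contained in $q=n$ and agrees with it on $F$.

**Claim 2.** For every $n\ge1$, $Z_0\not\cong_r^{MS}Z_n$.

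Take $F=\{\Delta_0,\dots,\Delta_{n-1}\}$, where $\Delta_i(q)=n$ and $\Delta_i(p)=i$. In the plain $F$-view, $Z_0$ has a weak move labelled $m_0!F$ that ends in $0$. Every weak move of $Z_n$ with this label ends in $Q$, which still has a visible output. So $Z_0\not\approx^FZ_n$, and (3) proves the claim.

For $\ell\ge1$, Claim 1 and Lemma 1(1) show that $Z_0$ and $Z_{2\ell+1}$ are barbed $r$-bisimilar in every context with at most $\ell$ leaves. By Claim 2 they are not congruent. All the $Z_n$ have the same sort, so this proves the last assertion of Theorem D.

### $\cong_r^{HY}$ is strictly finer than $\cong_r^{MS}$

Let

$$T\triangleq\tau.[n:=n+1]T+\tau.Z .$$

Let $D_2$ run $T$ and let $C_2$ run $T+\tau.[n:=0]Z$, both with $n=1$, $i=0$ and $j=1$.

For each $k$, the relation $R^k\cup\{(C_2,D_2),(D_2,C_2)\}$ satisfies the criterion. The extra step from $C_2$ to $Z_0^{01}$ is answered by counting up and moving to $Z_{k+1}^{01}$. By Theorem B, $C_2\cong_r^{MS}D_2$.

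Suppose that $C_2\cong_r^{HY}D_2$. Since $C_2\to_rZ_0$, there is a system $E$ with $D_2\to_r^*E$ and $E\cong_r^{HY}Z_0$. There are three possibilities.

- $E$ runs $0$ or $Q$. Neither is equivalent to any $Z_n$, since neither can reach the barb $q=1$.
- $E=Z_n$ with $n\ge1$. This contradicts Claim 2.
- $E$ runs $T$. Then $E\to_rZ_n$ for some $n\ge1$. Every system that $Z_0$ reduces to is again $Z_0$, or runs $0$ or $Q$. By the previous two cases, none is equivalent to $Z_n$.

Each case is impossible, so $C_2\not\cong_r^{HY}D_2$. ∎
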